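\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\FF}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\Sd}{S_{\le d}(\mathcal A)}
\newcommand{\lex}{<_{\mathrm{lex}}}

\begin{document}
\title[Higher weights of affine cartesian codes: a short proof]
{Generalized Hamming weights of affine cartesian codes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beelen and Datta determined how many common zeros $r$ linearly independent
reduced polynomials of degree at most $d$ can have in a finite grid
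$A_1\times\cdots\times A_m$ over a field. Over a finite field, this gives all
generalized Hamming weights of affine cartesian codes. Their proof combines the
Clements--Lindstr\"om theorem with a generalization of a lemma of Wei. We give
a short, self-contained proof of the full result that uses neither. Its
combinatorial part is one induction on $m$, in which the case $m=2$ is settled
by sorting a sequence of integers.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\FF$, integers $1\le d_1\le\dots\le d_m$, and subsets
$A_i=\{\gamma_{i,0},\dots,\gamma_{i,d_i-1}\}$ of $\FF$ with $|A_i|=d_i$. Put
\[
\cA:=A_1\times\cdots\times A_m,\qquad
F:=\{0,\dots,d_1-1\}\times\cdots\times\{0,\dots,d_m-1\}.
\]
The degree of $a\in F$ is $\deg a:=a_1+\dots+a_m$. For $D\subseteq F$ and an
integer $d$, we write $D_{\le d}:=\{a\in D:\deg a\le d\}$. Let $\Sd$ be the
subspace of $S:=\FF[x_1,\dots,x_m]$ spanned by the monomials
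$x^a=x_1^{a_1}\cdots x_m^{a_m}$ with $a\in F_{\le d}$. This note concerns the
following problem.

\begin{question}\label{q:main}
Let $1\le r\le |F_{\le d}|$. At how many points of $\cA$ can $r$ linearly
independent polynomials from $\Sd$ vanish simultaneously?
\end{question}

The case $r=1$ was treated in \cite{GT} and \cite{LRV}. For arbitrary $r$, Wei
\cite{W} dealt with $\cA=\FF_2^m$, and Heijnen and Pellikaan \cite{HP} with
$\cA=\Fq^m$. The complete answer is due to Beelen and Datta \cite{BD}: the
maximum is
\begin{equation}\label{eq:nu}
\nu(a):=\sum_{i=1}^m a_i\prod_{j=i+1}^m d_j,
\end{equation}
where $a$ is the $r$-th largest element of $F_{\le d}$ in lexicographic order.
They reduce the question to minimizing the shadow of $r$ elements of
$F_{\le d}$. For elements of a single degree they quote the theorem of Clements
and Lindstr\"om \cite{CL}; other proofs of that theorem are in \cite{MP,CDS}.
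Three lemmas on lexicographic segments and a generalization of
\cite[Lemma 6]{W} then lead to elements of mixed degrees, after which the
extremal shadow is computed.

We replace this whole chain, including the Clements--Lindstr\"om theorem, by a
direct proof of one inequality for down-sets, Theorem \ref{thm:lex}. The saving
comes from fixing only the total size of a down-set, and not its size in each
degree. One can then trade its lexicographically last element for the first
missing one. The result is automatically a down-set, so that one has to compare
the degrees of two elements instead of the shadows of two sets.

The inequality itself is known. It is an instance of the maximum weight ideal
problem, whose usual solution for products of chains rests on \cite{CL}; see
the survey \cite{BL}. In the form used here it is stated by Golovnev, Guo,
Hatami, Nagargoje and Yan \cite{GGHNY}, who prove it directly when all $d_i=2$
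and build on \cite{BD} in general. For $d_1=\dots=d_m=q$ a prime power, it is
deduced from \cite{HP} in \cite[Lemma 2.2]{SJ}. Closely related are the work of
Cz\'edli and Mar\'oti \cite{CM}, who maximize the sum of the degrees of a
down-set, and that of Kuzmanovski and Radcliffe \cite{KR}, who find all optimal
down-sets for $m=2$ and weights strictly increasing with the degree.

Our tools also have a history. Compressing coordinate slices by induction is
the method of \cite{CL}. Following it with an exchange of two elements, with
dimension two as the critical case, is the pattern of the local--global
principle of Ahlswede and Cai \cite{AC}. Rearranging the shifted column heights
of a diagram is a device from rook theory \cite{GJW}. Our contribution is the
short proof assembled from these ideas, in particular the observation that the
rearrangement settles the planar case because the hypothesis $d_1\le d_2$
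allows the shifted heights to be read cyclically.

In Section 2 we attach a down-set to a system of polynomials, and in Section 3
we prove the inequality for down-sets. Section 4 answers Question
\ref{q:main}, and Section 5 translates the answer into the language of codes.

\section{Footprints and the number of common zeros}

For $a,b\in\NN^m$, where $\NN=\{0,1,2,\dots\}$, write $a\le_P b$ if
$a_i\le b_i$ for all $i$. Write $a\lex b$ if $a\ne b$ and $a_i<b_i$ at the first
index $i$ where they differ. Note that $a\le_P b$ implies $a=b$ or $a\lex b$.

\begin{definition}
A subset $D\subseteq F$ is a \emph{down-set} if $a\in F$, $b\in D$ and
$a\le_P b$ imply $a\in D$.
\end{definition}

Let $Z(f_1,\dots,f_r)\subseteq\FF^m$ denote the common zero set of
$f_1,\dots,f_r$. The next proposition is the standard footprint argument, see
\cite{CLO} and \cite[Section 2]{BD}. We include its proof.

\begin{proposition}\label{prop:foot}
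Let $f_1,\dots,f_r\in\Sd$ be linearly independent, and put
$Y:=Z(f_1,\dots,f_r)\cap\cA$. There is a down-set $D\subseteq F$ with
\[
|D|=|Y|\qquad\text{and}\qquad |D_{\le d}|\le |F_{\le d}|-r.
\]
\end{proposition}

\begin{proof}
Order monomials first by degree and then lexicographically. Let $I\subseteq S$
be the ideal of polynomials vanishing on $Y$, and let $D$ consist of all
$a\in\NN^m$ such that $x^a$ is not the leading monomial of a nonzero element of
$I$. No nontrivial linear combination of the $x^a$ with $a\in D$ lies in $I$,
while every other monomial is congruent modulo $I$ to a combination of smaller
ones. Hence these $x^a$ form a basis of $S/I$. By interpolation
$S/I\cong\FF^Y$, so $|D|=|Y|$.

Since $I$ is closed under multiplication by monomials, $a\notin D$ and
$a\le_P b$ imply $b\notin D$. Moreover, $\prod_{\gamma\in A_i}(x_i-\gamma)$
lies in $I$ and has leading monomial $x_i^{d_i}$. Thus $D$ is contained in $F$
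and is a down-set. Finally, Gaussian elimination turns $f_1,\dots,f_r$ into $r$
elements of $I\cap\Sd$ with distinct leading monomials. The exponents of these
monomials lie in $F_{\le d}\setminus D$.
\end{proof}

\section{A combinatorial theorem on down-sets}

In view of Proposition \ref{prop:foot}, we need to know how few elements of
degree at most $d$ a down-set of given size can have.

\begin{notation}
{\ }
\begin{enumerate}
\item[(a)] For any $a\in F$, define $\nu(a)$ by \eqref{eq:nu}. This is the
number of $c\in F$ with $c\lex a$: the $i$-th summand counts those $c$ that
first differ from $a$ at index $i$.
\item[(b)] For $0\le N\le|F|$, let $L(N):=\{a\in F:\nu(a)<N\}$ be the
\emph{initial segment} of size $N$. It is a down-set.
\item[(c)] For $D\subseteq F$, put $w(D):=\sum_{a\in D}\nu(a)$.
\end{enumerate}
\end{notation}

We begin in the plane. The following lemma is the only place where the ordering
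of the $d_i$ matters.

\begin{lemma}\label{lem:sort}
Let $m=2$ and let $D\subseteq F$ be a down-set. Suppose that
$a\in F\setminus D$ and $b\in D$ satisfy $a_2>b_2$ and $\deg a<\deg b$. Then
there is a down-set $D'$ with $w(D')<w(D)$ that has as many elements as $D$ in
every degree.
\end{lemma}

\begin{proof}
For $0\le j<d_2$, let $h_j$ be the number of elements of $D$ with second
coordinate $j$, and put $e_j:=j+h_j$. These $h_j$ elements have the degrees
$j,j+1,\dots,e_j-1$. Down-sets correspond bijectively to integer sequences
$d_1\ge h_0\ge\dots\ge h_{d_2-1}\ge0$, that is, to integer sequences $(e_j)$
with
\begin{equation}\label{eq:e}
e_0\le d_1,\qquad e_{j+1}\le e_j+1\quad(0\le j<d_2-1),\qquad
e_{d_2-1}\ge d_2-1.
\end{equation}
As $d_1\le d_2$, we also have $e_0\le e_{d_2-1}+1$. So the sequence, read
cyclically, never rises by more than $1$ in one step. On the way from its
minimum to its maximum it therefore takes every intermediate integer value.
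Consequently its nondecreasing rearrangement $(e'_j)$ satisfies
$e'_{j+1}\le e'_j+1$. Since also $e'_0\le e_0$ and $e'_{d_2-1}\ge e_{d_2-1}$,
the sequence $(e'_j)$ satisfies \eqref{eq:e} and defines a down-set $D'$.

The number of elements of degree $t$ in $D$ is
$|\{j:j\le t\}|-|\{j:e_j\le t\}|$, which is unchanged by rearranging the $e_j$.
Thus $D$ and $D'$ have equally many elements in every degree. From
$\nu(c)=d_2\deg c-(d_2-1)c_2$ we now get
\[
w(D)-w(D')=(d_2-1)\Bigl(\sum_j je'_j-\sum_j je_j\Bigr).
\]
By hypothesis $b_2<a_2$ and $e_{b_2}>\deg b>\deg a\ge e_{a_2}$. Hence
$d_2\ge2$, and $(e_j)$ is not already sorted. Each swap of two terms that are
out of order strictly increases $\sum_j je_j$, so $w(D)-w(D')>0$.
\end{proof}

\begin{theorem}\label{thm:lex}
If $D\subseteq F$ is a down-set with $N$ elements, then
$|D_{\le d}|\ge|L(N)_{\le d}|$ for every integer $d$.
\end{theorem}

\begin{proof}
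We use induction on $m$. For $m=1$, every down-set is an initial segment. Let
$m\ge2$ and fix $N$ and $d$. Among the down-sets with $N$ elements, choose $D$
with $|D_{\le d}|$ minimal and, subject to this, with $w(D)$ minimal. It
suffices to show that $D=L(N)$.

\textbf{Step 1.} We claim that, for $u,v\in F$,
\begin{equation}\label{eq:slice}
\text{if $v\in D$, $u\lex v$ and $u_i=v_i$ for some $i$, then $u\in D$.}
\end{equation}
Fix $i$ and cut $F$ into the slices $\{c\in F:c_i=j\}$, $0\le j<d_i$. Deleting
the $i$-th coordinate identifies each slice with the same $(m-1)$-dimensional
box, whose sides are still in nondecreasing order. This identification
preserves $\lex$, and it turns the slices of $D$ into down-sets
$D^0\supseteq D^1\supseteq\cdots$ of that box. Replace each $D^j$ by the initial
segment of the same size. The new slices are again nested down-sets, so together
they form a down-set $D'\subseteq F$ with $N$ elements. The induction
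hypothesis, applied to each $D^j$ with $d-j$ in place of $d$, gives
$|D'_{\le d}|\le|D_{\le d}|$. Within each slice $D'$ takes the smallest values
of $\nu$, so $w(D')<w(D)$ unless $D'=D$. The choice of $D$ forces $D'=D$, which
proves \eqref{eq:slice}.

\textbf{Step 2.} Suppose that $D\ne L(N)$. Let $a$ be the lexicographically
first element of $F\setminus D$ and $b$ the lexicographically last element of
$D$, so that $a\lex b$. The element $b$ is $\le_P$-maximal in $D$, and every
$c\ne a$ with $c\le_P a$ lies in $D\setminus\{b\}$. Hence
$(D\setminus\{b\})\cup\{a\}$ is a down-set with $N$ elements. It has smaller
$w$ than $D$, so it must have more elements of degree at most $d$. Therefore
\begin{equation}\label{eq:deg}
\deg a<\deg b.
\end{equation}
On the other hand, we have
\begin{equation}\label{eq:coord}
a_1<b_1\qquad\text{and}\qquad a_i>b_i\quad\text{for all }i\ge2.
\end{equation}
Indeed, $a_1\le b_1$, and \eqref{eq:slice} excludes equality. If $a_i\le b_i$
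for some $i\ge2$, then lowering the $i$-th coordinate of $b$ to $a_i$ gives an
element $v\in D$ with $a\lex v$ and $v_i=a_i$. By \eqref{eq:slice} this would
imply $a\in D$.

\textbf{Step 3.} If $m=2$, then by \eqref{eq:deg} and \eqref{eq:coord} Lemma
\ref{lem:sort} applies, and it contradicts the choice of $D$. Let $m\ge3$. From
\eqref{eq:deg} and \eqref{eq:coord} we obtain
$b_1-a_1>\sum_{i\ge2}(a_i-b_i)\ge1$. So
\[
c:=(a_1+1,\,a_2,\,b_3,\dots,b_m)
\]
lies in $F$ and satisfies $a\lex c\lex b$. Now apply \eqref{eq:slice} twice:
$c\in D$ because $c_3=b_3$, and then $a\in D$ because $a_2=c_2$. This
contradiction shows that $D=L(N)$.
\end{proof}

\section{Answer to Question \ref{q:main}}

Let $1\le r\le|F_{\le d}|$, and list the elements of $F_{\le d}$ as
$a^{(1)},a^{(2)},\dots$, from the lexicographically largest to the smallest. We
first bound the number of common zeros and then show that the bound is attained.

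\begin{proposition}\label{prop:upper}
Any linearly independent $f_1,\dots,f_r\in\Sd$ have at most $\nu(a^{(r)})$
common zeros in $\cA$.
\end{proposition}

\begin{proof}
Let $N$ be the number of these zeros, and take $D$ as in Proposition
\ref{prop:foot}. By Theorem \ref{thm:lex},
\[
|L(N)_{\le d}|\le|D_{\le d}|\le|F_{\le d}|-r.
\]
So at least $r$ elements $a\in F_{\le d}$ satisfy $\nu(a)\ge N$. In particular
the $r$-th largest one does.
\end{proof}

For sharpness we use the same polynomials as \cite{HP} and \cite{BD}.

\begin{definition}
For $b\in F_{\le d}$, put
$f_b:=\prod_{i=1}^m\prod_{0\le j<b_i}(x_i-\gamma_{i,j})\in\Sd$.
\end{definition}

\begin{proposition}\label{prop:lower}
The polynomials $f_{a^{(1)}},\dots,f_{a^{(r)}}$ are linearly independent and
have at least $\nu(a^{(r)})$ common zeros in $\cA$.
\end{proposition}

\begin{proof}
The leading monomial of $f_b$ is $x^b$, which gives linear independence. For
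$c\in F$, let $P_c:=(\gamma_{1,c_1},\dots,\gamma_{m,c_m})\in\cA$. If $c\lex b$,
then $c_i<b_i$ for some $i$, and so $f_b(P_c)=0$. Hence all $r$ polynomials
vanish at the $\nu(a^{(r)})$ distinct points $P_c$ with $c\lex a^{(r)}$.
\end{proof}

\begin{theorem}[Beelen--Datta \cite{BD}]\label{thm:main}
As $f_1,\dots,f_r$ range over all linearly independent $r$-tuples in $\Sd$,
\[
\max|Z(f_1,\dots,f_r)\cap\cA|=\sum_{i=1}^m a^{(r)}_i\prod_{j=i+1}^m d_j,
\]
where $a^{(r)}$ is the $r$-th largest element of $F_{\le d}$ in lexicographic
order.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

\section{Higher weights of affine cartesian codes}

Now take $\FF=\Fq$, put $n:=d_1\cdots d_m$ and $k:=\sum_{i=1}^m(d_i-1)$, and let
$0\le d\le k$.

\begin{definition}
The \emph{affine cartesian code} $AC_q(d,\cA)\subseteq\Fq^n$ is the image of
$\Sd$ under the evaluation map $f\mapsto(f(P))_{P\in\cA}$. The \emph{support} of
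a subspace of $\Fq^n$ is the set of positions at which at least one of its
vectors is nonzero. The $r$-th \emph{generalized Hamming weight}
$\delta_r(d,\cA)$ is the least size of the support of an $r$-dimensional
subspace of $AC_q(d,\cA)$.
\end{definition}

\begin{theorem}[Beelen--Datta \cite{BD}]
For $1\le r\le|F_{\le d}|$,
\[
\delta_r(d,\cA)=1+\sum_{i=1}^m b_i\prod_{j=i+1}^m d_j,
\]
where $b$ is the $r$-th smallest element of $\{c\in F:\deg c\ge k-d\}$ in
lexicographic order.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:upper}, a nonzero element of $\Sd$ has at most
$\nu(a^{(1)})<n$ zeros in $\cA$, so the evaluation map is injective. The
$r$-dimensional subspaces of the code are thus the spans of the evaluations of
$r$ linearly independent polynomials, and the support of such a span is the
complement of their common zero set. Theorem \ref{thm:main} gives
$\delta_r(d,\cA)=n-\nu(a^{(r)})$. The involution
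$a\mapsto\bar a:=(d_1-1-a_1,\dots,d_m-1-a_m)$ of $F$ reverses $\lex$, so that
$\nu(\bar a)=n-1-\nu(a)$, and it satisfies $\deg\bar a=k-\deg a$. It therefore
sends $a^{(r)}$ to $b$, and $n-\nu(a^{(r)})=1+\nu(b)$.
\end{proof}

For $A_1=\dots=A_m=\Fq$ the formula reads $1+\sum_{i=1}^m b_iq^{m-i}$. This is
the theorem of Heijnen and Pellikaan on Reed--Muller codes
\cite[Theorem 5.10]{HP}, and for $q=2$ that of Wei \cite[Theorem 7]{W}.

\end{document}
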